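\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{question}[thm]{Question}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\monster}{\mathbb M}
\newcommand{\Mfil}{M^{\mathrm{fil}}}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bA}{\mathbf A}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Th}{Th}

\title{Honest definitions and $NTP_2$ expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend Shelah's expansion theorem to $NTP_2$ theories. If a model of such a theory is expanded by the sets externally defined by $NIP$ formulas, then every definable set of the expansion has an honest definition in the original structure. It follows that the expansion is $NTP_2$ and has the same burden. In particular $NTP_2$ survives naming convex sets, and an $NTP_2$ field stays $NTP_2$ after naming any henselian valuation whose residue field is not separably closed.
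\end{abstract}

\section*{Introduction}

The first section of this paper shows that, in an $NTP_2$ theory, approximating a set well enough from the inside by definable sets forces its complement to have an honest definition. The second section deduces an expansion theorem from this. The third applies the theorem to ordered structures and to valued fields.

\subsubsection*{Shelah's theorem outside of $NIP$}

Shelah proved in \cite{Sh} that a model of an $NIP$ theory remains $NIP$ when one names all of its externally definable sets, and that every set definable in this expansion is again externally definable. The o-minimal case is due to Baisalov and Poizat \cite{BP}. This is the standard way to add a cut, or a coarsening of a valuation, to an $NIP$ structure. For example, it is a main ingredient in Jahnke's theorem that henselian expansions of $NIP$ fields are $NIP$ \cite{Jah}.

The class of $NTP_2$ theories contains the $NIP$ and the simple ones. It also contains ultraproducts of $p$-adic fields \cite{Che}, certain valued difference fields \cite{CH}, and bounded pseudo real closed and pseudo $p$-adically closed fields \cite{Mon}. Here one cannot name arbitrary externally definable sets, as the random graph shows (Example \ref{random}). The natural question is whether one can name those which are defined by \emph{$NIP$ formulas}, such as cuts in a definable order.

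The closest earlier result that we know is due to Montenegro, Onshuus and Simon \cite{MOS}. They treat bounded pseudo real closed fields, and show that the expansion by the sets externally defined by quantifier-free formulas eliminates quantifiers and is $NTP_2$. Their argument depends on the description of definable sets in those fields. To our knowledge the general question was open, even for the expansion by a single cut.

We answer it positively. Let $M$ be a model of any $NTP_2$ theory, and expand it by any collection of sets externally defined by $NIP$ formulas. Then every definable set of the expansion is externally definable in $M$, the expansion is $NTP_2$, and the burden does not change (Corollary \ref{main}). As an application we obtain an $NTP_2$ version of Jahnke's theorem for residue fields which are not separably closed (Theorem \ref{henselian}).

\subsubsection*{Honest definitions}

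Our starting point is the proof of Shelah's theorem by Chernikov and Simon \cite{CS1}. Given a set $Y$ and a type $q$ finitely satisfiable in $M$, they try to build a Morley sequence of $q$ which keeps entering and leaving $Y$. By $NIP$ this must fail, so some formula of $q$ decides $Y$. Compactness then assembles these formulas into an \emph{honest definition}.

In our situation this argument applies to the sets that we name, but not to their projections, which may be defined by formulas with the independence property. Alternation alone is then no contradiction. The new point is to keep track of more information. Suppose that $Y$ is the union of a directed family of uniformly definable sets, and that the construction of Chernikov and Simon never stops. We show that increasing chains of such sets can then absorb the elements of a Morley sequence \emph{in any prescribed order}. Taking several independent orders, and the successive differences in each chain, we obtain the rows of a $TP_2$ array.

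To start the induction on quantifiers we need to know that a set externally defined by an $NIP$ formula is such a directed union. This follows from the work of Bays, Kaplan and Simon on compressible types \cite{BKS}. The applications to convex sets and to valuations do not need it.

\subsubsection*{The setting}

Throughout, $T$ is a complete theory in a language $L$ and $M\models T$. We say explicitly when $T$ is assumed to be $NTP_2$. Formulas and definable sets may have parameters from $M$. Letters such as $x,y$ stand for finite tuples, and $M^x$ is the set of tuples from $M$ of the same sort as $x$. An \emph{instance} of $\phi(x,y)$ is a set $\phi(M,b)$ with $b\in M^y$. A family of sets is \emph{uniformly definable} if it consists of some of the instances of one formula.

A formula $\phi(x,y)$ is $NIP$ if the family of its instances has finite VC-dimension. We call $X\subseteq M^x$ \emph{$NIP$-external} if $X=\{a\in M^x:\ \models\phi(a,c)\}$ for some $NIP$ formula $\phi(x,y)$ and some $c$ in an elementary extension of $M$.

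An \emph{inp-pattern} of depth $\kappa$ in a definable set $D(x)$ consists of formulas $\chi_\alpha(x,y_\alpha)$, integers $k_\alpha$ and tuples $a_{\alpha,j}$ in an elementary extension, for $\alpha<\kappa$ and $j<\omega$, such that:
\begin{itemize}
\item each row $\{\chi_\alpha(x,a_{\alpha,j}):j<\omega\}$ is $k_\alpha$-inconsistent;
\item each path $\{\chi_\alpha(x,a_{\alpha,\eta(\alpha)}):\alpha<\kappa\}$, for $\eta:\kappa\to\omega$, is consistent with $D(x)$.
\end{itemize}
The \emph{burden} of $D$ is the supremum of the depths of such patterns, and $T$ is \emph{strong} if there is no pattern of infinite depth. A formula $\chi(x,y)$ has $TP_2$ if there is a pattern of depth $\omega$ with $\chi_\alpha=\chi$ and $k_\alpha=2$ for all $\alpha$. The theory is $NTP_2$ if no formula has $TP_2$. We refer to \cite{Adl} and \cite{Che} for background.

\section{Filtered sets and honest definitions}

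We use honest definitions in their finitary form, as in \cite{CS2}.

\begin{defi}[Honest definition]
A formula $\theta(x,z)$ is an \emph{honest definition} of $Y\subseteq M^x$ if for every finite $F\subseteq Y$ there is $d\in M^z$ with $F\subseteq\theta(M,d)\subseteq Y$.
\end{defi}

In that case compactness gives $d$ in an elementary extension such that the trace of $\theta(x,d)$ on $M$ is $Y$, and $\theta(x,d)$ implies every formula over $M$ which holds on $Y$. This is the original formulation in \cite{CS1}. In particular a set with an honest definition is externally definable.

We need a stronger notion, in which the approximations can themselves be covered.

\begin{defi}[Filtered set]
A set $Y\subseteq M^x$ is \emph{filtered} if there are two uniformly definable families $\cA$ and $\cB$ of subsets of $Y$ such that:
\begin{enumerate}
\item every finite subset of $Y$ is contained in a member of $\cA$;
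\item every finite union of members of $\cA$ is contained in a member of $\cB$.
\end{enumerate}
\end{defi}

A filtered set has an honest definition, by the first condition. The basic example is the union of a uniformly definable family which is directed under inclusion: take $\cA$ and $\cB$ both equal to that family. In particular definable sets are filtered.

\begin{lemma}\label{closure}
The class of filtered sets is closed under finite unions, finite intersections, and images and preimages under definable functions.
\end{lemma}
\begin{proof}
Let $Y$ be filtered by $\cA,\cB$ and $Y'$ by $\cA',\cB'$. Then $Y\cap Y'$ is filtered by the families $\{A\cap A':A\in\cA,A'\in\cA'\}$ and $\{B\cap B':B\in\cB,B'\in\cB'\}$, and the same holds with unions in place of intersections. For a definable function $f$, take the images, respectively the preimages, under $f$ of the members of $\cA$ and of $\cB$.
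\end{proof}

The difficulty lies with complements, and the next proposition is the heart of the paper. The reduction at the beginning of its proof, and the choice of a Morley sequence with some terms in $Y$ and the others outside, are taken from \cite[Proposition 1.1]{CS1}.

\begin{prop}\label{key}
Let $Y\subseteq M^x$ be filtered by $\cA$ and $\cB$, which consist of instances of $\zeta(x,w)$ and of $\theta(x,z)$ respectively. Assume that the formula
$$\chi(x;wz)=\zeta(x,w)\wedge\neg\theta(x,z)$$
does not have $TP_2$. Then $U=M^x\setminus Y$ has an honest definition.
\end{prop}
\begin{proof}
Expand $M$ by a predicate $\bY$ for $Y$ and a predicate $\bA$ for the set $\{b\in M^w:\zeta(M,b)\in\cA\}$. Call the new language $L'$, and let $\monster$ be a monster model elementarily extending this $L'$-structure. By elementarity and saturation we have:

\begin{enumerate}
\item[(a)] every small subset of $\bY(\monster)$ is contained in $\zeta(\monster,b)$ for some $b\in\bA(\monster)$;
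\item[(b)] for every finite sequence $\bar b$ of elements of $\bA(\monster)$ there is $d$ such that $\bigcup_{b\in\bar b}\zeta(\monster,b)\subseteq\theta(\monster,d)\subseteq\bY(\monster)$.
\end{enumerate}

Let $S$ be the compact space of global $L'$-types in $x$ which are finitely satisfiable in $U$. It is enough to show that every type in $S$ contains an $L(\monster)$-formula which implies $\neg\bY(x)$. Indeed, finitely many such formulas then cover $S$. Their disjunction is an $L$-formula $\psi(x,e)$ which holds on $U$ and implies $\neg\bY(x)$. For finite $F\subseteq U$, the existence of such an $e$ with $F\subseteq\psi(\monster,e)$ is expressed by an $L'(M)$-sentence, so it holds in $M$. Hence $\psi$ is an honest definition of $U$.

Assume for a contradiction that $q'\in S$ contains no such formula, and let $q$ be its reduct to $L$. By saturation:

\begin{enumerate}
\item[(c)] for every small $C\subset\monster$, the type $q|_C$ has a realisation in $\bY(\monster)$.
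\end{enumerate}

For a finite $I\subset\omega$, write $\bar x_I=(x_i)_{i\in I}$. Let $q_I(\bar x_I)$ and $q'_I(\bar x_I)$ be the Morley powers of $q$ and $q'$ indexed by $I$. Thus, for small $N\supseteq M$, a tuple $(a_i)_{i\in I}$ realises $q_I|_N$ if and only if $a_i\models q|_{Na_{<i}}$ for all $i\in I$, and similarly for $q'$. Note that $q_I\subseteq q'_I$ and that $q'_I$ is finitely satisfiable in $M$.

Let $I_1,\ldots,I_n$ be pairwise disjoint finite subsets of $\omega$ with union $I$, and let $\bar w$ be a finite sequence of variables of the same sort as $w$. We define an $L$-formula $\Phi_{I_1,\ldots,I_n}(\bar x_I;\bar w)$ by induction on $n$. For $n=0$ it is always true. For $n>0$, put $J=I\setminus I_1$ and let it be
\begin{multline*}
(\exists w,z)\Big(\bigwedge_{w'\in\bar w}(\forall x)\big(\zeta(x,w')\rightarrow\theta(x,z)\big)\\
\wedge\ \bigwedge_{i\in I_1}\chi(x_i;wz)\ \wedge\ \Phi_{I_2,\ldots,I_n}(\bar x_J;\bar ww)\Big).
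\end{multline*}
We make no assumption on how the sets $I_1,\ldots,I_n$ interleave in $\omega$.

\vspace{5pt}

\underline{Claim:} For all $I_1,\ldots,I_n$ as above and every finite sequence $\bar b$ of elements of $\bA(\monster)$, we have $\Phi_{I_1,\ldots,I_n}(\bar x_I;\bar b)\in q_I$.

Proof: We use induction on $n$, the case $n=0$ being trivial. Let $n>0$, put $J=I\setminus I_1$, and write $\Phi'$ for $\Phi_{I_2,\ldots,I_n}$. Given $\bar b$, choose $d$ as in (b). Let $N$ be a small $L'$-elementary substructure of $\monster$ containing $M$, $\bar b$ and $d$. Consider the $L'(N)$-formula
$$\Psi(\bar x_J)=\big(\forall (u_i)_{i\in I_1}\in\bY\big)(\exists w\in\bA)\Big(\bigwedge_{i\in I_1}\zeta(u_i,w)\wedge\Phi'(\bar x_J;\bar bw)\Big).$$

We first check that $\Psi\in q'_J$. By (a) there is $b^*\in\bA(\monster)$ with $\bY(N)\subseteq\zeta(\monster,b^*)$. By the induction hypothesis, $\Phi'(\bar x_J;\bar bb^*)\in q_J$. Let $\bar c$ be any tuple from $M$ satisfying this formula. For all $(u_i)_{i\in I_1}$ in $\bY(N)$, the element $b^*$ witnesses in $\monster$ the existential statement inside $\Psi(\bar c)$. That statement has parameters in $N$, so it holds in $N$. Therefore $\Psi(\bar c)$ holds in $N$, and hence in $\monster$. So $\Phi'(\bar x_J;\bar bb^*)\wedge\neg\Psi(\bar x_J)$ has no solution in $M$. As $q'_J$ is finitely satisfiable in $M$, it contains $\Psi$.

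Now choose $a_i$ for $i\in I$, in increasing order of $i$, as follows:
\begin{itemize}
\item if $i\in J$, let $a_i\models q'|_{Na_{<i}}$;
\item if $i\in I_1$, let $a_i\models q|_{Na_{<i}}$ with $a_i\in\bY(\monster)$, which is possible by (c).
\end{itemize}
Then $\bar a_I\models q_I|_N$ and $\bar a_J\models q'_J|_N$. In particular $\Psi(\bar a_J)$ holds. Taking $u_i=a_i$ for $i\in I_1$, we find $b$ such that $\Phi'(\bar a_J;\bar bb)$ holds and $\zeta(a_i,b)$ holds for all $i\in I_1$. On the other hand $\theta(\monster,d)$ is contained in $\bY(\monster)$, so it is disjoint from $U$, and thus $\neg\theta(x,d)\in q|_N$. Hence $\chi(a_i;bd)$ holds for all $i\in I_1$. By the choice of $d$, the pair $(b,d)$ witnesses $\Phi_{I_1,\ldots,I_n}(\bar a_I;\bar b)$. This proves the claim.

\vspace{5pt}

Fix $n\geq1$. Take $I\subset\omega$ of size $n^n$ and identify it with the set of functions $\eta:\{1,\ldots,n\}\to\{1,\ldots,n\}$. Let $(a_\eta)_{\eta\in I}\models q_I|_M$. For each $k\leq n$, apply the claim with $\bar b$ empty to the sets $I_j=\{\eta:\eta(k)=j\}$. Unwinding the definition of $\Phi$, we obtain $b_{k,j}$ and $d_{k,j}$, for $j\leq n$, such that
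\begin{enumerate}
\item $\zeta(\monster,b_{k,j})\subseteq\theta(\monster,d_{k,j'})$ whenever $j<j'$;
\item $\chi(a_\eta;b_{k,j}d_{k,j})$ holds whenever $\eta(k)=j$.
\end{enumerate}
By the first point, for fixed $k$ the formulas $\chi(x;b_{k,j}d_{k,j})$ are pairwise inconsistent. By the second, $a_\eta$ realises the path $\eta$ through this $n\times n$ array. As $n$ was arbitrary, compactness shows that $\chi$ has $TP_2$, a contradiction.
\end{proof}

To iterate, we have to upgrade the honest definition to a filtration. For this we borrow the argument of \cite[Proposition 1.11]{CS1}.

\begin{lemma}\label{cover}
Let $Y\subseteq M^x$ and let $\xi(x,w)$ be a formula. Assume that $\Omega=\{b\in M^w:\xi(M,b)\subseteq Y\}$ has an honest definition. Then there is a formula $\theta(x,z)$ such that every finite union of sets $\xi(M,b)$ with $b\in\Omega$ is contained in an instance of $\theta$ which is itself contained in $Y$.
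\end{lemma}
\begin{proof}
Let $\alpha(w,z)$ be an honest definition of $\Omega$, and put $\theta(x,z)=(\exists w)(\alpha(w,z)\wedge\xi(x,w))$. Given $b_1,\ldots,b_n\in\Omega$, choose $d$ with $\{b_1,\ldots,b_n\}\subseteq\alpha(M,d)\subseteq\Omega$. Then $\theta(M,d)$ is as required.
\end{proof}

\begin{cor}\label{complement}($T$ is $NTP_2$)
The complement of a filtered set is filtered.
\end{cor}
\begin{proof}
Let $Y\subseteq M^x$ be filtered and let $U$ be its complement. By Proposition \ref{key}, $U$ has an honest definition $\xi(x,w)$. Let $\Omega=\{b\in M^w:\xi(M,b)\subseteq U\}$. The complement of $\Omega$ is the projection to $M^w$ of
$$\{(a,b)\in Y\times M^w: M\models\xi(a,b)\},$$
so it is filtered by Lemma \ref{closure}. A second application of Proposition \ref{key} shows that $\Omega$ has an honest definition. Let $\theta$ be given by Lemma \ref{cover} for $U$ and $\xi$. Then $U$ is filtered by the instances of $\xi$ and the instances of $\theta$ that it contains.
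\end{proof}

The following example shows that in Proposition \ref{key} it is not enough to assume that $Y$ has an honest definition. It also shows that some restriction on the externally definable sets is needed in the next section.

\begin{example}\label{random}
Let $(M,R)$ be an $\aleph_1$-saturated model of the theory of the random graph. Let $U\subset M$ be countably infinite and put $Y=M\setminus U$. For finite $F\subseteq Y$, saturation gives a vertex adjacent to all of $F$ and to no element of $U$. So $R(x,z)$ is an honest definition of $Y$. The definable subsets of $U$ are finite and the theory eliminates $\exists^\infty$, so $U$ has no honest definition.

Any countable graph can be induced on $U$. Take the bipartite graph between the eventually zero sequences $\eta\in\omega^\omega$ and the pairs $(k,j)\in\omega^2$, in which $\eta$ is adjacent to $(k,j)$ exactly when $\eta(k)=j$. Then the formula $x\notin Y\wedge R(x,y)$ has $TP_2$ in $(M,R,Y)$.
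\end{example}

\begin{question}
Let $T$ be $NTP_2$, and assume that both $Y$ and its complement have honest definitions. Is $Y$ filtered?
\end{question}

\section{On $NTP_2$ expansions}

We first show that $NIP$-external sets are filtered. This requires no hypothesis on $T$.

Fix a formula $\phi(x,y)$. By a \emph{$\phi$-type} over $M$ we mean here a maximal consistent set $p(y)$ of formulas of the form $\phi(a,y)$ or $\neg\phi(a,y)$ with $a\in M^x$. It is \emph{$k$-compressible} if every finite subset of $p$ is implied by a subset of $p$ of size at most $k$. The following is the theorem of Bays, Kaplan and Simon that local types are rounded averages of compressible ones.

\begin{fact}[\cite{BKS}]\label{average}
Let $\phi(x,y)$ be an $NIP$ formula and let $p$ be a $\phi$-type over $M$. Then there are $n$, $k$ and $k$-compressible $\phi$-types $p_1,\ldots,p_n$ over $M$ such that, for all $a\in M^x$, the formula $\phi(a,y)$ belongs to $p$ if and only if it belongs to $p_i$ for more than half of the indices $i$.
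\end{fact}

\begin{prop}\label{nipfiltered}
Every $NIP$-external set is filtered.
\end{prop}
\begin{proof}
Such a set has the form $X_p=\{a\in M^x:\phi(a,y)\in p\}$, where $\phi$ is $NIP$ and $p$ is a $\phi$-type over $M$. With the notation of Fact \ref{average}, $X_p$ is a finite union of finite intersections of the sets $X_{p_i}$. So by Lemma \ref{closure} we may assume that $p$ is $k$-compressible.

For a conjunction $\sigma(y)$ of at most $k$ formulas from $p$, put
$$X_\sigma=\{a\in M^x:M\models(\forall y)(\sigma(y)\rightarrow\phi(a,y))\}.$$
Since $p$ is consistent and complete, $X_\sigma\subseteq X_p$. Let $\sigma_1,\ldots,\sigma_m$ be such conjunctions and let $F\subseteq X_p$ be finite. By compressibility there is a single such conjunction $\sigma$ which implies all the $\sigma_j$ and all the $\phi(a,y)$ with $a\in F$. Then $X_\sigma$ contains $F$ and every $X_{\sigma_j}$. So the sets $X_\sigma$ form a directed family with union $X_p$.

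They are instances of finitely many formulas, one for each choice of length and signs in $\sigma$. When a directed family is covered by finitely many subfamilies, one of these is cofinal. Hence $X_p$ is the union of a uniformly definable directed family.
\end{proof}

Let $\Mfil$ be the expansion of $M$ by a predicate for every filtered set, in any number of variables. We come to the main results.

\begin{thm}\label{qe}
Assume that $T$ is $NTP_2$. Then the sets definable in $\Mfil$ are exactly the filtered sets. In particular $\Th(\Mfil)$ eliminates quantifiers, and every set definable in $\Mfil$ has an honest definition in $M$.
\end{thm}
\begin{proof}
An atomic formula defines either a set definable in $M$, or the preimage of a filtered set under a function definable in $M$. Both are filtered. By Lemma \ref{closure} and Corollary \ref{complement}, filtered sets are closed under boolean operations and projections. We conclude by induction on formulas.
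\end{proof}

External definability alone is not enough to transfer an inp-pattern, because formulas with no common solution in $M$ may acquire one in an extension. Honesty is what keeps the rows inconsistent.

\begin{thm}\label{burden}
Assume that $T$ is $NTP_2$. Then $\Th(\Mfil)$ is $NTP_2$. Moreover, if $D$ is definable in $M$ and has an inp-pattern of depth $\kappa$ in $\Th(\Mfil)$, then it has one of depth $\kappa$ in $T$.
\end{thm}
\begin{proof}
Consider an inp-pattern in $D$ in the sense of $\Th(\Mfil)$, with formulas $\chi_\alpha(x,y_\alpha)$ and integers $k_\alpha$, for $\alpha<\kappa$. By Theorem \ref{qe}, the set $X_\alpha\subseteq M^{xy_\alpha}$ defined by $\chi_\alpha$ has an honest definition $\theta_\alpha(x,y_\alpha,z_\alpha)$ in $M$. We use the same honest definition for equal formulas.

Let $u\subseteq\kappa$ be finite and let $n<\omega$. By elementarity, $M$ contains tuples $a_{\alpha,j}$, for $\alpha\in u$ and $j<n$, and tuples $c_\eta\in D$, for $\eta:u\to n$, such that each row $\{\chi_\alpha(x,a_{\alpha,j}):j<n\}$ is $k_\alpha$-inconsistent and $(c_\eta,a_{\alpha,\eta(\alpha)})\in X_\alpha$ for all $\alpha$ and $\eta$. For each $\alpha\in u$, choose $d_\alpha$ in $M$ with
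$$\{(c_\eta,a_{\alpha,\eta(\alpha)}):\eta\in n^u\}\subseteq\theta_\alpha(M,d_\alpha)\subseteq X_\alpha.$$
By the second inclusion, each row $\{\theta_\alpha(x,a_{\alpha,j},d_\alpha):j<n\}$ is $k_\alpha$-inconsistent. By the first, $c_\eta$ realises the path $\eta$ through these rows.

By compactness, the formulas $\theta_\alpha(x;y_\alpha z_\alpha)$ and the integers $k_\alpha$ give an inp-pattern of depth $\kappa$ in $D$ in the sense of $T$. If the original pattern witnesses $TP_2$, then so does this one. Hence $\Th(\Mfil)$ is $NTP_2$.
\end{proof}

\begin{cor}[Expansion theorem for $NTP_2$]\label{main}
Assume that $T$ is $NTP_2$. Let $M'$ be an expansion of $M$ by any collection of $NIP$-external sets, or more generally of filtered sets. Then:
\begin{enumerate}
\item every set definable in $M'$ is externally definable in $M$, and has an honest definition there;
\item $\Th(M')$ is $NTP_2$, and it is strong if $T$ is;
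\item every set definable in $M$ has the same burden in $M'$ as in $M$.
\end{enumerate}
\end{cor}
\begin{proof}
By Proposition \ref{nipfiltered}, $M'$ is a reduct of $\Mfil$. Now apply Theorems \ref{qe} and \ref{burden}.
\end{proof}

If $T$ is $NIP$, then the filtered sets are exactly the externally definable ones, and we recover Shelah's theorem. In general we do not claim quantifier elimination in the language which names only the $NIP$-external sets.

The expansion $\Mfil$ has $NIP$ formulas of its own, so one could try to repeat the construction. This adds nothing.

\begin{prop}($T$ is $NTP_2$)
Every set which is filtered in $\Mfil$ is filtered in $M$. Consequently, if $\phi$ is an $NIP$ formula of $\Th(\Mfil)$, then every $\phi$-type over $\Mfil$ is definable.
\end{prop}
\begin{proof}
Let $Y\subseteq M^x$ be filtered in $\Mfil$ by $\cA$ and $\cB$. These families consist of fibres $Z_b$ and $\Theta_d$ of two sets $Z\subseteq M^{xw}$ and $\Theta\subseteq M^{xz}$ definable in $\Mfil$. Let $\zeta(x,w,u)$ be an honest definition of $Z$ in $M$. Let $\cA'$ be the family of those sets $\zeta(M,b,e)$ which are contained in a member of $\cA$. If $F\subseteq Y$ is finite, then $F\subseteq Z_b$ for some $Z_b\in\cA$. Applying honesty to $F\times\{b\}$, we see that $F$ is contained in a member of $\cA'$.

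Let $\xi(xz;wuz')$ be the formula $\zeta(x,w,u)\wedge z=z'$. The set of parameters of the instances of $\xi$ contained in $\Theta$ is definable in $\Mfil$, so it has an honest definition in $M$. Let $\theta(xz;t)$ be given by Lemma \ref{cover} for $\Theta$ and $\xi$.

Take $A_1,\ldots,A_n\in\cA'$. Their union is contained in some $\Theta_d\in\cB$. The sets $A_i\times\{d\}$ are then instances of $\xi$ contained in $\Theta$, so they lie in a single instance of $\theta$ contained in $\Theta$, say with parameter $e$. Therefore $A_1\cup\cdots\cup A_n\subseteq\theta(M,d;e)\subseteq\Theta_d\subseteq Y$, and $Y$ is filtered in $M$.

The last statement follows from Proposition \ref{nipfiltered} applied to $\Mfil$.
\end{proof}

\section{Applications}

All the structures in this section may carry arbitrary additional relations. By the burden of a field we mean the burden of its underlying set.

\subsection{Naming convex sets}

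\begin{cor}
Let $M$ be $NTP_2$. Then the expansion of $M$ by all convex subsets of all definable linear quasi-orders is $NTP_2$, and the sets definable in $M$ keep their burden.
\end{cor}
\begin{proof}
A non-empty convex set is the union of the directed family of closed intervals with endpoints in it, so it is filtered. Apply Corollary \ref{main}.
\end{proof}

For instance, an $NTP_2$ ordered field remains $NTP_2$ after naming all its convex valuation rings. The same is true of coarsenings of a valuation.

\begin{cor}\label{coarsening}
Let $K$ be an $NTP_2$ field with a definable valuation $v$, and let $w$ be a coarsening of $v$. Then $\cO_w$ is filtered. Hence $(K,w)$ is $NTP_2$ and has the same burden as $K$, and the residue field $Kw$ with its induced structure is $NTP_2$.
\end{cor}
\begin{proof}
The ring $\cO_w$ is the union of the chain of sets $y\cO_v$ with $y\in\cO_w$. The residue field is interpretable in $(K,w)$.
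\end{proof}

In an ordered field one can name much more than cuts.

\begin{cor}
Let $K$ be an $NTP_2$ ordered field and let $R$ be a real closed ordered field extending it. Then the expansion of $K$ by the traces of all semialgebraic sets over $R$ is $NTP_2$ and has the same burden as $K$.
\end{cor}
\begin{proof}
Each trace is a boolean combination of sets $X=\{a\in K^n:\sum_\alpha c_\alpha a^\alpha>0\}$, where $\alpha$ ranges over finitely many multi-indices and $c_\alpha\in R$. Let $\phi(x,y)$ be the formula $\sum_\alpha y_\alpha x^\alpha>0$. It is $NIP$ in $K$, being quantifier-free and $NIP$ in $R$.

Requiring $\phi(x,y)$ to agree with $X$ on a given finite subset of $K^n$ is a finite system of linear inequalities in $y$ with coefficients in $K$. It has a solution in $R$, hence one in $K$ by Fourier--Motzkin elimination. By compactness $X$ is $NIP$-external, and Corollary \ref{main} applies.
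\end{proof}

The proof works for several definable orders at once. A bounded pseudo real closed field is $NTP_2$ and its orders are definable \cite{Mon}, so this recovers the preservation of $NTP_2$ proved in \cite{MOS}.

\subsection{Henselian valuations}

In \cite{Che}, Chernikov shows that a pure henselian valued field of equicharacteristic zero is $NTP_2$ if its residue field is. We start instead from the field itself, in any characteristic, and we follow Jahnke's strategy for the $NIP$ case \cite{Jah}. It rests on the definability of the canonical $p$-henselian valuation, due to Jahnke and Koenigsmann, which we use in the following form.

\begin{fact}[\cite{JK}]\label{jk}
Let $p$ be a prime, and let $F$ be a field which has characteristic $p$ or contains a primitive $p$-th root of unity. Let $w$ be a henselian valuation on $F$ whose residue field has a Galois extension of degree $p$ and is not formally real. Then $w$ is a coarsening of a valuation definable in the pure field $F$.
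\end{fact}

For non-trivial $w$, the definable valuation is the canonical $p$-henselian valuation of $F$. It refines $w$ because $Fw$ is not $p$-closed. The exceptional case in \cite{JK}, where $p=2$ and its residue field is euclidean, does not arise because $Fw$ is not formally real.

\begin{thm}\label{henselian}
Let $K$ be an $NTP_2$ field and let $v$ be a henselian valuation on $K$ whose residue field is not separably closed. Then $(K,v)$ is $NTP_2$ and has the same burden as $K$.
\end{thm}
\begin{proof}
By Corollary \ref{main} it is enough to show that $\cO_v$ is filtered. Let $k$ be the residue field, and write $\bar x$ for the residue of $x\in\cO_v$.

Assume first that $k$ is real closed. For a unit $y$ of $\cO_v$, let $D_y$ be the set of $x\in K$ such that $y^2-x^2$ is a square. If $x\notin\cO_v$, then $(y^2-x^2)/x^2$ is a unit with residue $-1$, so $x\notin D_y$. Thus $D_y\subseteq\cO_v$, and taking residues we get $|\bar x|\leq|\bar y|$ for all $x\in D_y$. Conversely, if $x\in\cO_v$ and $|\bar x|<|\bar y|$, then $x\in D_y$ by Hensel's lemma. So the sets $D_y$ form a directed family with union $\cO_v$.

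Now assume that $k$ is not real closed. By the Artin--Schreier theorem, $k(\sqrt{-1})$ is not separably closed. By Galois theory it has a finite separable extension $k_0$ which admits a Galois extension of some prime degree $p$. Let $F_0$ be the unramified extension of $K$ with residue field $k_0$. Let $F=F_0$ if $K$ has characteristic $p$, and otherwise let $F$ be obtained from $F_0$ by adjoining a primitive $p$-th root of unity. Let $w$ be the unique extension of $v$ to $F$.

We have $[Fw:k_0]\leq[F:F_0]<p$, so $Fw$ still has a Galois extension of degree $p$. It is not formally real, as $-1$ is a square in it. By Fact \ref{jk}, $w$ is a coarsening of a valuation definable in $F$. As in Corollary \ref{coarsening}, $\cO_w$ is therefore the union of a uniformly definable chain of subsets of $F$. Choosing a basis, we can view $F$ as a field definable in $K$, with a definable inclusion $K\to F$. Then $\cO_w$ is filtered in $K$, and so is its preimage $\cO_v$ by Lemma \ref{closure}.
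\end{proof}

Since all these valuation rings are filtered in $K$, they can be named simultaneously. The method says nothing when the residue field is separably closed. For example, a non-trivial valuation ring of a pure algebraically closed field is not externally definable.

\begin{question}
Let $K$ be a pure $NTP_2$ field, and let $v$ be a henselian valuation on $K$ with separably closed residue field. Is $(K,v)$ $NTP_2$?
\end{question}

\begin{thebibliography}{MOS20}

\bibitem[Adl07]{Adl}
Hans Adler.
\newblock Strong theories, burden, and weight.
\newblock {\em Preprint}, 2007.

\bibitem[BKS21]{BKS}
Martin Bays, Itay Kaplan, and Pierre Simon.
\newblock Density of compressible types and some consequences.
\newblock {\em Journal of the European Mathematical Society}; arXiv:2107.05197, 2021.

\bibitem[BP98]{BP}
Yerzhan Baisalov and Bruno Poizat.
\newblock Paires de structures o-minimales.
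\newblock {\em Journal of Symbolic Logic}, 63:570--578, 1998.

\bibitem[CH14]{CH}
Artem Chernikov and Martin Hils.
\newblock Valued difference fields and {NTP}$_2$.
\newblock {\em Israel Journal of Mathematics}, 204:299--327, 2014.

\bibitem[Che14]{Che}
Artem Chernikov.
\newblock Theories without the tree property of the second kind.
\newblock {\em Annals of Pure and Applied Logic}, 165:695--723, 2014.

\bibitem[CS13]{CS1}
Artem Chernikov and Pierre Simon.
\newblock Externally definable sets and dependent pairs.
\newblock {\em Israel Journal of Mathematics}, 194:409--425, 2013.

\bibitem[CS15]{CS2}
Artem Chernikov and Pierre Simon.
\newblock Externally definable sets and dependent pairs {II}.
\newblock {\em Transactions of the American Mathematical Society}, 367:5217--5235, 2015.

\bibitem[Jah24]{Jah}
Franziska Jahnke.
\newblock Henselian expansions of {NIP} fields.
\newblock {\em Journal of Mathematical Logic}, 24, 2024.

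\bibitem[JK15]{JK}
Franziska Jahnke and Jochen Koenigsmann.
\newblock Uniformly defining $p$-henselian valuations.
\newblock {\em Annals of Pure and Applied Logic}, 166:741--754, 2015.

\bibitem[Mon17]{Mon}
Samaria Montenegro.
\newblock Pseudo real closed fields, pseudo $p$-adically closed fields and {NTP}$_2$.
\newblock {\em Annals of Pure and Applied Logic}, 168:191--232, 2017.

\bibitem[MOS20]{MOS}
Samaria Montenegro, Alf Onshuus, and Pierre Simon.
\newblock Stabilizers, {NTP}$_2$ groups with f-generics, and {PRC} fields.
\newblock {\em Journal of the Institute of Mathematics of Jussieu}, 19:821--853, 2020.

\bibitem[She09]{Sh}
Saharon Shelah.
\newblock Dependent first order theories, continued.
\newblock {\em Israel Journal of Mathematics}, 173:1--60, 2009.

\end{thebibliography}

\end{document}
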